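\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dgra}{\mathrm{dgra}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
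\newcommand{\Zev}{\mathcal{Z}^{\mathrm{ev}}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}

\title{Kontsevich's Weights Span All Normalized\\ Multiple Zeta Values of Even Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ring of coefficients of Kontsevich's formality quasi-isomorphism, taken with its original (harmonic) propagator. The weights of graphs span exactly the $\bbQ$-algebra spanned by the numbers $\zeta(\bk)/\pi^{|\bk|}$ with $|\bk|$ even. This is the converse of a theorem of Banks, Panzer and Pym. We also prove that the whole field of fractions of this algebra is generated by the weights of tree graphs which occur in the star product. In particular, every coefficient of the formality quasi-isomorphism is a rational function of wheel-free coefficients of the star product.
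\end{abstract}

\tableofcontents

\section{Introduction}

Which numbers are needed to write down Kontsevich's formality quasi-isomorphism \cite{K}? Kontsevich \cite{K-mot} predicted a connection with multiple zeta values. Felder and Willwacher \cite{FW} found a graph whose weight is $\zeta(3)^2/\pi^6$ up to rationals. Dolgushev \cite{Dol} showed how to avoid these numbers by building a rational formality quasi-isomorphism recursively. Banks, Panzer and Pym \cite{BPP} then obtained an upper bound: each weight is a rational combination of the numbers $\zeta(\bk)/\pi^{|\bk|}$ with $|\bk|$ even. Here we show that this bound is exact.

The closest earlier results concern a different quasi-isomorphism, built from the logarithmic propagator. A converse in that case was conjectured in \cite{BPP} and proved over $\bbQ$ by Ritland \cite{Rit}; see also Baba \cite{Baba}. The harmonic propagator is the real part of the logarithmic one. A harmonic weight is therefore an average of mixed integrals, in which every edge is independently conjugated or not, and the logarithmic results do not determine it. One could also try to extract numbers from the homotopy class of the quasi-isomorphism. This gives the coefficients of the Alekseev--Torossian associator, for which see \cite{MF}, but it does not give the individual weights.

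\subsection{An informal statement of the main result}

For $\bk=(k_1,\dots,k_d)$ with $k_d\ge2$, put $|\bk|=k_1+\dots+k_d$ and
$$
\zeta(\bk)=\sum_{0<n_1<\dots<n_d}n_1^{-k_1}\cdots n_d^{-k_d},\qquad
\Zev=\mathrm{span}_{\bbQ}\Big\{\frac{\zeta(\bk)}{\pi^{|\bk|}}~\Big|~|\bk|\text{ is even}\Big\}.
$$
The space $\Zev$ is a subalgebra of $\bbR$.

The graphs of the star product have two white vertices, and two edges leave each black vertex. We call such a graph a \emph{tree graph} if
\begin{itemize}
\item its black vertices form a rooted tree, with edges directed towards the root;
\item the second edge of each non-root black vertex ends at a white vertex;
\item the root is joined to both white vertices.
\end{itemize}
The graph of \cite{FW} is of this kind. Theorem \ref{thm:main} says:

\medskip
\noindent\emph{The $\bbQ$-span of all Kontsevich weights is $\Zev$. The weights of tree graphs generate the field of fractions of $\Zev$.}
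\medskip

For the star product we determine the field, and we leave open whether the linear span is all of $\Zev$. The theorem concerns weights of graphs, which may cancel on a particular Poisson structure \cite{BK}. It makes the transcendence of some weight equivalent to the transcendence of some normalized multiple zeta value (Corollary \ref{cor:fields}), but it does not prove either statement.

\subsection{Sketch of the proof}

The first statement is proved by a construction. We place one black vertex at the center of the disk and find combinations of graphs which act on harmonic functions as the nested summation defining $\zeta(\bk)$. Many edges leave the central vertex, so these graphs do not occur in the star product.

The proof of the second statement is indirect. Let $\bbK$ be the field generated by the weights of tree graphs. Integrating over all black vertices except the root gives an algebra of functions on the upper half plane. The weights define a positive definite $\bbK$-valued form on this algebra, so all real linear relations in it are defined over $\bbK$. A calculus of Fourier multipliers transfers this $\bbK$-structure to the space of all multiple polylogarithms. After a quadratic extension of $\bbK$, the structure is invariant under monodromy and contains the standard basis, suitably rescaled. The monodromy matrices in this basis determine all multiple zeta values.

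\subsection{The organization of the paper}

Section \ref{sec:rem} recalls weights and polylogarithms, and Section \ref{sec:prep} introduces the algebra of tree functions. In Section \ref{sec:main}, we deduce the main theorem from Propositions \ref{prop:disk} and \ref{prop:main}. Section \ref{sec:fields} gives consequences. The two propositions are proved in Sections \ref{sec:disk} and \ref{sec:proof}. Appendix \ref{app} contains a computation with $2\times2$ matrices.

\subsection{Notation and conventions}

Let $F\subset F'$ be fields. An $F$-subspace $V$ of an $F'$-vector space is an \emph{$F$-form} (of its span $F'V$) if $V\otimes_FF'\to F'V$ is bijective. We use the following facts about an $F$-form $V$ and an $F'$-linear map $T$ defined on $F'V$.
\begin{itemize}
\item[(F1)] $V\cap F'V_1=V_1$ for each $F$-subspace $V_1\subset V$.
\item[(F2)] Suppose that $TV$ lies in an $F$-form $V'$. Then $\ker T$ is spanned by vectors of $V$. If $T$ is injective and $Tv\in V'$, then $v\in V$.
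\item[(F3)] If $\ker T$ is spanned by vectors of $V$, then $TV$ is an $F$-form.
\end{itemize}
On the real line with coordinate $s$, we write $\chi$ for the indicator function of $s>0$, and $\delta=\chi'$. A function $m(\xi)$ is identified with the Fourier multiplier $e^{i\xi s}\mapsto m(\xi)e^{i\xi s}$. We put $\ka=\xi^2=-\pa_s^2$. The length of a word $w$ in the letters $0,1$ is $|w|$.

\section{Reminder of Kontsevich's weights and multiple polylogarithms}
\label{sec:rem}

\subsection{The weights}

As in \cite{Dol}, $\dgra_{n,k}$ is the set of directed graphs with $n$ black and $k$ white vertices, with an ordered set of edges, without loops, and without edges leaving white vertices. Black vertices move in the upper half plane $\bbH$, and white vertices move on $\bbR$ in a fixed order. Let $C^+_{n,k}$ be the space of such configurations modulo $z\mapsto az+b$, where $a>0$ and $b\in\bbR$. The weight of a graph with $2n+k-2$ edges is
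$$
W_\G=\int_{C^+_{n,k}}\ \bigwedge_{(y\to z)\in E(\G)}\omega(y,z),\qquad
\omega(y,z)=\frac1{2\pi}\,d\Arg\frac{z-y}{z-\bar y}\,.
$$
These integrals converge absolutely \cite{K}. We use two known theorems.

\begin{thm}[{\cite[Theorem 1.2]{BPP}}]\label{thm:BPP}
Every weight $W_\G$ belongs to $\Zev$.
\end{thm}

\begin{thm}[\cite{Brown}]\label{thm:Brown}
Every $\zeta(\bk)$ is a rational combination of numbers $\zeta(\bk')$ with $|\bk'|=|\bk|$ and with all entries of $\bk'$ in $\{2,3\}$.
\end{thm}

\subsection{Multiple polylogarithms}

The facts in this subsection are classical \cite{Chen}, \cite{Dr}. Consider the arcs $I_-=(-\infty,0)$, $I_0=(0,1)$, $I_+=(1,\infty)$ and, on $\bbH$, the functions
$$
\ell_0=\frac1\pi\log z,\qquad \ell_1=-\frac1\pi\log(1-z),
$$
chosen real on $I_0$. Let $\cO_n$ be the complex span of iterated integrals of $d\ell_0,d\ell_1$ of length $\le n$. Its dimension is $2^{n+1}-1$. Its elements extend analytically across the three arcs and grow at most like powers of logarithms at $0,1,\infty$. Put
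$$
\cO=\bigcup_n\cO_n,\qquad \pa=\pi z\frac{d}{dz},\qquad \tO=\bbC[\pa]\,\cO .
$$
For an arc $I$, the superscript $I$ denotes the subspace of functions which are real on $I$. The space $\cO^I_n$ is a real form of $\cO_n$, spanned by iterated integrals with base point on $I$. Changing the base point changes an iterated integral by shorter ones.

\begin{lem}\label{lem:RH}
Let $I,I',I''$ be the three arcs in any order. The map $F\mapsto(\Im F|_{I'},\Im F|_{I''})$ is a bijection $\cO^I_{n+1}/\bbR\to\cO_n^{I'}\oplus\cO_n^{I''}$.
\end{lem}
\begin{proof}
A function in the kernel is single-valued on $\bbC\setminus\{0,1\}$ and has logarithmic growth, so it is constant. Both spaces have dimension $2^{n+2}-2$.
\end{proof}

The \emph{reflection in $I$} is the antilinear involution of $\tO$ which fixes $\tO^I$. The counterclockwise monodromies $M_0,M_1$ around $0$ and $1$ are products of two reflections. They are locally unipotent, and we put $N_j=\frac1{2i}\log M_j$.

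Near $0$, each $F\in\tO$ is a finite sum
\begin{equation}\label{local}
F=\sum_p\ell_0^{\,p}F_p(z),\qquad F_p\text{ holomorphic at }0.
\end{equation}
We call $\sum_p\ell_0^pF_p(0)$ the \emph{polynomial part} of $F$, and $F_0(0)$ its \emph{constant term}. In \eqref{local}, $N_0$ acts as $\pa/\pa\ell_0$, while $\pa'=\pa-N_0$ applies $\pa$ to each coefficient $F_p$.

Define $L_\emptyset=1$ and $dL_{wj}=L_w\,d\ell_j$, where $L_{wj}$ has zero constant term. For $w=10^{k_1-1}\cdots10^{k_d-1}$, we have
$$
\pi^{|\bk|}L_w=\Li_\bk(z)=\sum_{0<n_1<\dots<n_d}z^{n_d}\,n_1^{-k_1}\cdots n_d^{-k_d}.
$$
Regard words as monomials in noncommuting variables $e_0,e_1$. Near $z=1$,
\begin{equation}\label{KZ}
\sum_wL_w\,w=\Phi\cdot\exp(\ell_1e_1)\cdot\big(1+O(1-z)\big),
\end{equation}
with the last factor holomorphic. Here $\Phi=\sum\Phi(w)w$ is a real rescaling of Drinfeld's KZ associator. We have $\Phi(1^n)=0$ for $n\ge1$, and $\Phi(w)=\zeta(\bk)/\pi^{|\bk|}$ for $w$ as above with $k_d\ge2$.

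\section{Preparation}
\label{sec:prep}

From now on, $\bbK\subset\bbR$ is the field generated by the weights of tree graphs.

\subsection{The algebra of tree functions}

Identify $\bbH$ with the strip $\bbR\times(0,1)$ by $\ell_0=s+i(1-\tau)$. The line $\tau=0$ is $I_-$. The line $\tau=1$ consists of $I_0$ (where $s<0$), the point $1$, and $I_+$. On holomorphic functions, $\pa_s=\pa$ and $\pa_\tau=-i\pa$. Put $\theta=\Im\ell_1$. With the white vertices fixed at $0$ and $1$, we have $\omega(\cdot,0)=-d\tau$ and $\omega(\cdot,1)=-d\theta$.

For $h\in\{\tau,\theta\}$ and a bounded function $F$, set
\begin{equation}\label{P}
(P_hF)(z)=-\int_{y\in\bbH}F\,dh\wedge\omega(y,z)=-\int_{y\in\bbH}F\,\nabla h\cdot\nabla_y\mathsf N(y,z),
\end{equation}
where $\mathsf N(y,z)=\frac1{2\pi}\log|(y-z)(y-\bar z)|$ is the Neumann function. A level set of $h$ is a ray, and it meets a generic level set of $\Arg\big((y-z)(y-\bar z)\big)$ at most twice. Hence $P_h$ is a bounded operator on $L^\infty$. By the second expression in \eqref{P},
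\begin{equation}\label{Neumann}
\Delta P_hF=\mathrm{div}(F\nabla h),\qquad \pa_\tau P_hF=F\,\pa_\tau h\ \text{ on the arcs},
\end{equation}
where the boundary condition holds pointwise if $F$ is smooth up to the arcs. Also, $P_h1=h-\frac12$ (see Appendix \ref{app}).

Let $\cA$ be the smallest unital $\bbK$-algebra of functions which is stable under $P_\tau$ and $P_\theta$. It contains $\tau$ and $\theta$. Let $\cH\subset\cA$ be the subspace of harmonic functions.

\begin{prop}\label{prop:form}
The space $\cA$ is a $\bbK$-form.
\end{prop}
\begin{proof}
It is spanned by the functions $F$ obtained from $1$ by products and the operators $P_h$. Such an expression is a rooted tree whose non-root vertices are labeled by $\tau$ or $\theta$. Integrating out the vertices, starting from the leaves, we see that $\int F\,d\tau\wedge d\theta$ is, up to sign, the weight of the corresponding tree graph.

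The map $(\tau,\theta)$ is a diffeomorphism of $\bbH$ onto a triangle. Thus $\int FF'\,|d\tau\wedge d\theta|$ is a positive definite $\bbK$-valued form on $\cA$. A $\bbK$-independent family has an invertible Gram matrix, so it is $\bbR$-independent.
\end{proof}

\subsection{The multipliers $\mu_n$}

Put
$$
C=\cosh\xi\tau,\qquad E_n=\sum_{j\ge0}\frac{\ka^j\,\tau^{2n+2j+1}}{2^j\,j!\,(2n+2j+1)!!},\qquad E=E_0=\frac{\sinh\xi\tau}{\xi}.
$$
The $E_n$ are rescaled spherical Bessel functions. With primes for $\tau$-derivatives, comparison of coefficients gives $\ka E_1=\tau C-E$ and
\begin{equation}\label{Bessel}
\begin{gathered}
E_{n+1}'=\tau E_n,\qquad E_{n+1}''-\ka E_{n+1}=(2n+2)E_n,\\
\tau^2E_n=(2n+3)E_{n+1}+\ka E_{n+2}.
\end{gathered}
\end{equation}
Let $\mu_n(\xi)=E_n(1)/E(1)$. This is a positive even symbol of order $-n$, analytic in a strip around $\bbR$. So $\mu_n$ is injective on tempered distributions. For $n\ge1$, it is the convolution with an integrable, exponentially decaying function. We have
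\begin{equation}\label{Lambert}
\mu_0=1,\qquad \mu_n=(2n+3)\mu_{n+1}+\ka\mu_{n+2},\qquad \La:=\xi\coth\xi=1+\ka\mu_1 .
\end{equation}
This is the recursion behind Lambert's continued fraction. For the rings $\fm=\bbQ[\mu_1,\mu_2,\dots]$ and $\fr=\fm[\ka]$, it gives by induction
\begin{equation}\label{rings}
\ka^j\mu_n\in\fm\ \ (n\ge2j),\qquad
1\in\bbQ[\ka]\mu_n+\bbQ[\ka]\mu_{n+1}\ \ (n\ge0),\qquad
\fr=\bbQ+\ka\fr .
\end{equation}

For $\phi\in L^\infty(\bbR)$, let $U\phi$ be the bounded harmonic function with boundary values $0$ at $\tau=0$ and $\phi$ at $\tau=1$. For a bounded harmonic $f$, let $\nu_f$ be the distribution $\pa_\tau f|_{\tau=1}$. The next statement is proved in Appendix \ref{app}.

\begin{prop}\label{prop:strip}
\begin{enumerate}
\item We have $\fm\cH\subset\cH$.
\item A bounded harmonic function in $\bbK[\ka]\cA$ belongs to $\bbK[\ka]\cH$.
\item If $U\phi$ and $U(\ka\phi)$ belong to $\cH$, then so does $\pa_\tau U\phi$.
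\item If $f\in\cH$, then $U(\mu_2\nu_f)\in\cH$.
\end{enumerate}
\end{prop}

\section{The main theorem}
\label{sec:main}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The $\bbQ$-span of all weights $W_\G$ equals $\Zev$. If $|\bk|$ is even, then $\zeta(\bk)/\pi^{|\bk|}$ is a rational combination of weights of graphs in $\dgra_{n,0}$ with $n\le2|\bk|-1$.
\item The field $\bbK$ generated by the weights of tree graphs is the field of fractions of $\Zev$.
\end{enumerate}
\end{thm}

We deduce this from two propositions.

\begin{prop}\label{prop:disk}
If all entries of $\bk$ are at least $2$, then $\Re\big(\zeta(\bk)/(2\pi i)^{|\bk|}\big)$ is a rational combination of weights of graphs in $\dgra_{n,0}$ with $n\le2|\bk|-1$.
\end{prop}

\begin{prop}\label{prop:main}
There is a real number $c>0$ with $c^2\in\bbK$ and, for $\bbL=\bbK(ic)$, an $\bbL$-form $\cO_\bbL$ of $\tO$ with the following properties.
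\begin{itemize}
\item[(a)] It contains all powers of $\ell_0/c$ and is stable under $c\pa$, $cN_0$ and $cN_1$.
\item[(b)] It contains $c^{|w|}L_w$ for every word $w$ which starts with $1$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement follows from Proposition \ref{prop:disk} and Theorems \ref{thm:BPP} and \ref{thm:Brown}. For the second, by Theorem \ref{thm:BPP}, it suffices to prove
\begin{equation}\label{goal}
c^{|w|}\Phi(w)\in\bbL\quad\text{for all words }w.
\end{equation}
Indeed, these numbers are real, $\bbL\cap\bbR=\bbK$, and $c^2\in\bbK$.

We first show that elements of $\cO_\bbL$ have constant terms in $\bbL$. Write $\tO=\bbC[\ell_0]\oplus\tO_\circ$, where $\tO_\circ$ consists of the functions with zero polynomial part. The operator $\pa$ is surjective on $\tO$ and preserves both summands, so it is bijective on $\tO_\circ$. Since $N_0$ is locally nilpotent and commutes with $\pa$, the operator $\pa'$ is also bijective on $\tO_\circ$. Thus the two summands are the kernel and the image of $c\pa'$, and by (a) both are spanned by vectors of $\cO_\bbL$. The polynomial part of an element of $\cO_\bbL$ therefore lies in $\cO_\bbL\cap\bbC[\ell_0]=\bbL[\ell_0/c]$.

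Put $X=\Phi e_1\Phi^{-1}=e_1+(\text{longer words})$. By \eqref{KZ},
\begin{equation}\label{N1}
N_1L_u=-\sum_{u=u'u''}X(u')\,L_{u''}.
\end{equation}
Taking constant terms, we see that
\begin{equation}\label{impl}
c^{|u|}L_u\in\cO_\bbL\quad\Longrightarrow\quad c^{|u|+1}X(u)\in\bbL .
\end{equation}
By (b), this applies to all $u$ starting with $1$. Now take $u=1v$ in \eqref{N1}, with $v$ arbitrary. One term is $-L_v$. In the others, $u'$ starts with $1$ and $|u''|<|v|$. By induction on $|v|$, we get $c^{|v|}L_v\in\cO_\bbL$ for every $v$. So the conclusion of \eqref{impl} holds for every $u$.

Finally, we prove \eqref{goal} by induction on $|w|$. Compare the coefficients of $w1$ in $\Phi e_1=X\Phi$. Modulo $c^{-|w|}\bbL$, the induction hypothesis gives $\Phi(w)\equiv0$ if $w$ starts with $0$, and $\Phi(w)\equiv\Phi(v1)$ if $w=1v$. Moving the initial letters $1$ to the end one at a time, we obtain \eqref{goal} for each $w$ containing a $0$. For the remaining nonempty words, $\Phi(w)=0$.
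\end{proof}

\section{Fields of definition}
\label{sec:fields}

Let $\beta^K$ be Kontsevich's stable formality quasi-isomorphism, that is, the collection of the sums $\sum_\G W_\G\,\G$ over the graphs in $\dgra_{n,k}$, taken up to the order of edges \cite[Section 2.4]{Dol}.

\begin{cor}\label{cor:fields}
\begin{enumerate}
\item The smallest $\bbQ$-subalgebra of $\bbR$ over which $\beta^K$ is defined is $\Zev$.
\item Every weight $W_\G$ is a rational function, with rational coefficients, of weights of tree graphs.
\item The numbers $\zeta(\bk)/(2\pi i)^{|\bk|}$ generate the field $\bbK\big(i\zeta(3)/\pi^3\big)$, which is a quadratic extension of $\bbK$.
\item The weights of the star product, the weights of $\beta^K$, and the numbers $\zeta(\bk)/\pi^{|\bk|}$ generate fields of the same transcendence degree.
\end{enumerate}
\end{cor}
\begin{proof}
The first two statements follow directly from Theorem \ref{thm:main}. If $|\bk|$ is odd, then $\zeta(3)\zeta(\bk)/\pi^{|\bk|+3}\in\Zev$. This gives the last two.
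\end{proof}

\section{The proof of Proposition \ref{prop:disk}}
\label{sec:disk}

We compute with Fourier series on the disk, as Felder and Willwacher do in \cite{FW}. Map $\bbH$ to the unit disk so that $\infty$ goes to $1$, and fix one black vertex $o$ at $0$. Then
$$
\omega(a,b)=\frac1{2\pi}\,d\Arg\frac{b-a}{1-\bar ab}-\frac1\pi\,d\Arg(1-a).
$$
Put
$$
\alpha(a)=\frac{\Arg a}{2\pi},\qquad \beta(a)=\frac{\Arg(1-a)}{\pi},\qquad \gamma(a,b)=\frac{\Arg(1-a\bar b)}{\pi}.
$$
The differentials of these functions are integer combinations of edge forms:
\begin{equation}\label{edges}
\begin{gathered}
d\alpha(a)=\omega(o,a),\qquad d\beta(a)=\omega(o,a)-\omega(a,o),\\
d\gamma(a,b)=\omega(a,b)-\omega(b,a)+d\beta(a)-d\beta(b).
\end{gathered}
\end{equation}
The function $\gamma$ itself is given by the familiar wedge integral
\begin{equation}\label{wedge}
\gamma(a,b)=\int_v\big(\omega(v,a)-\omega(v,o)\big)\wedge\big(\omega(v,b)-\omega(v,o)\big).
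\end{equation}
To check this, note that the integrand equals $dg_a\wedge dg_b$, where $g_a=\frac1{2\pi}\log|(v-a)(1-\bar av)/v|$. By Stokes' theorem, the integral is $\pi^{-2}\oint\log|1-\bar av|\,d\log|1-\bar bv|$, and expanding the logarithms gives $\gamma(a,b)$. Formula \eqref{wedge} also holds for $a=1$, with $\omega(v,1)=0$.

For a real integrable $2$-form $\Omega$ on the disk, set
\begin{equation}\label{cU}
(\cU\Omega)(z)=\int_a\gamma(z,a)\,\Omega(a)=\Re\sum_{l\ge1}\frac{iz^l}{\pi l}\int_a\bar a^{\,l}\,\Omega(a).
\end{equation}

\begin{claim}\label{cl:graphs}
Let $f$ be obtained from $\cU(d\beta\wedge d\alpha)$ by $r-1$ operations, each of which sends a function $g$ to one of
$$
\cU(dg\wedge d\alpha),\qquad \cU(dg\wedge d\beta),\qquad \cU(g\,d\beta\wedge d\alpha).
$$
Then $f(1)$ is an integer combination of weights of graphs in $\dgra_{n,0}$ with $n\le2r+1$.
\end{claim}
\begin{proof}
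The number $f(1)$ is an iterated integral over points $a_1,\dots,a_r$. Consecutive points are linked by $\gamma(a_{j+1},a_j)$ or by its differential in $a_{j+1}$, and the last factor is $\gamma(1,a_r)$. Replace each undifferentiated $\gamma$ by \eqref{wedge}, and list the new points after $a_r$. There are now at most $2r$ points besides $o$.

Each point carries a product of two $1$-forms in its own coordinates, and these forms depend only on this point and the preceding ones. So the total product does not change if all partial differentials are replaced by full differentials. By \eqref{edges}, it is then an integer combination of products of edge forms. The same holds at each intermediate stage. Hence all the integrals converge absolutely, and Fubini's theorem applies.
\end{proof}

For $f=\Re\sum_{m\ge1}f_mz^m$ with $\sum|f_m|<\infty$, put
$$
Jf=\Re\sum_{l}\frac{f_l\,z^l}{2\pi il},\qquad J_2f=\Re\sum_l\frac{z^l}{(2\pi il)^2}\sum_{m<l}f_m .
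$$
We have $\beta=\frac{i}{2\pi}\sum_n(a^n-\bar a^n)/n$. Integrating term by term over $|a|\le\rho$ and letting $\rho\to1$, we find
\begin{align*}
\int\bar a^{\,l}\,df\wedge d\alpha&=\frac{f_l}4,\\
\int\bar a^{\,l}\,2f\,d\beta\wedge d\alpha&=\frac i{4\pi}\Big(\sum_{m<l}\frac{f_m}l-\sum_{m>l}\frac{f_m}m+\sum_m\frac{\bar f_m}{l+m}\Big),\\
\int\bar a^{\,l}\,d(Jf)\wedge d\beta&=\frac i{4\pi}\Big(\sum_{m>l}\frac{f_m}m-\sum_m\frac{\bar f_m}{l+m}\Big).
\end{align*}
The infinite sums cancel when the last two lines are added. Thus \eqref{cU} gives
$$
Jf=-2\,\cU(df\wedge d\alpha),\qquad J_2f=\cU\big(2f\,d\beta\wedge d\alpha+d(Jf)\wedge d\beta\big).
$$
The first line also applies to $\beta$ and gives $\cU(d\beta\wedge d\alpha)=\Re\big(\Li_2(z)/(2\pi i)^2\big)$.

On the functions $\Re\big(\Li_\bk(z)/(2\pi i)^{|\bk|}\big)$, the operator $J$ raises the last entry of $\bk$ by one, and $J_2$ appends the entry $2$. So each $\bk$ with entries $\ge2$ is reached, and $\cU$ is used at most $|\bk|-1$ times in each term. Claim \ref{cl:graphs} completes the proof. \qed

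\section{The proof of Proposition \ref{prop:main}}
\label{sec:proof}

\subsection{Multiplying boundary values}

Put
$$
\cY=\{\phi\in L^\infty(\bbR)\mid U\phi\in\cH\},\qquad
\cY^{(r)}=\{\phi\mid\phi,\ka\phi,\dots,\ka^r\phi\in\cY\},\qquad \tY=\bbK[\ka]\cY .
$$
Since $U1=\tau$ and $U\chi=\theta$, we have $1,\chi\in\cY$. By Proposition \ref{prop:strip}(1), $\cY$ is an $\fm$-module and $\tY$ is an $\fr$-module.

Let $\phi\in\tY$ and $r\ge0$. By \eqref{rings}, $\mu_n\phi\in\cY^{(r)}$ for all large $n$. As $\mu_n$ is injective, Proposition \ref{prop:form} shows that $\tY$ is a $\bbK$-form. Moreover, \eqref{rings} gives a finite decomposition
\begin{equation}\label{decomp}
\phi=\sum_j\ka^j\phi_j,\qquad \phi_j\in(\bbQ\mu_n+\bbQ\mu_{n+1})\,\phi\ \subset\ \cY^{(r)} .
\end{equation}

\begin{claim}\label{cl:prod}
If $\phi,\psi\in\cY^{(1)}$, then $\phi\psi\in\tY$. There is an $r_0$ such that $\chi\,\cY^{(r_0)}\subset\tY$.
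\end{claim}
\begin{proof}
Let $F=U\phi\cdot U\psi\in\cA$. By Proposition \ref{prop:strip}(3),
$$
\pa_\tau^2F=U(\ka\phi)\,U\psi+2\,\pa_\tau U\phi\,\pa_\tau U\psi+U\phi\,U(\ka\psi)\in\cA .
$$
The function $\pa_s^2F$ is bounded as well. Let $G$ be the Dirichlet Green operator of $\Delta=\pa_\tau^2-\ka$. It preserves $\cA$ by \eqref{G}. Hence
$$
U(\phi\psi)=F-G\pa_\tau^2F+\ka\,GF\in\bbK[\ka]\cA .
$$
By Proposition \ref{prop:strip}(1,2), $\mu_n(\phi\psi)\in\cY$ for all large $n$. Then \eqref{rings} gives $\phi\psi\in\tY$.

For the second statement, write $\chi=\sum_{j<r_0}\ka^j\chi_j$ with $\chi_j\in\cY^{(2)}$. Let $\ka_1,\ka_2,\ka_3$ denote $\ka$ applied to the first factor of a product, to the second factor, and to the whole product. The Leibniz rule gives
$$
\ka_1^2=2(\ka_2+\ka_3)\ka_1-(\ka_2-\ka_3)^2 .
$$
So, for $\psi\in\cY^{(r_0)}$, the distribution $(\ka^j\chi_j)\psi$ is a rational combination of terms $\ka^a\big((\ka^b\chi_j)(\ka^d\psi)\big)$ with $b\le1$ and $d\le j$. These lie in $\tY$ by the first statement.
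\end{proof}

For $\psi\in\cY^{(r_0+1)}$, it follows that
\begin{equation}\label{jet}
\psi(0)\,\delta'+\psi'(0)\,\delta=(\chi\psi)''-\chi\psi''\in\tY .
\end{equation}

\begin{claim}\label{cl:c}
There is a real $c>0$ with $c\delta\in\tY$ and $c^2\in\bbK$.
\end{claim}
\begin{proof}
Let $c_n=(\mu_n\delta)(0)=\frac1{2\pi}\int\mu_n\,d\xi>0$. Applying \eqref{jet} to the odd function $\mu_n(\chi-\frac12)$, we get $c_n\delta\in\tY$ for all large $n$. Let $c$ be one of these numbers. By (F1), $c_n/c\in\bbK$ for large $n$.

Applying \eqref{jet} to the even function $\mu_n(c\delta)$, we get $cc_n\delta'\in\tY$ for large $n$. Since $\delta'=-\ka\chi\in\tY$, this gives $cc_n\in\bbK$. Hence $c^2\in\bbK$.
\end{proof}

\subsection{Cutting and integrating}

Put $D=c\,\pa_s$, and let $\Pi$ be the $\bbK$-span of the functions $(s/c)^j$ and $(s/c)^j\chi$, $j\ge0$. A \emph{cut} of a distribution $\phi$ is a distribution $\phi^+$ which equals $\phi$ on $s>0$ and vanishes on $s<0$. Two cuts differ by a combination of the distributions $D^j\chi$, $j\ge1$.

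\begin{claim}\label{cl:D}
The space $\tY+\Pi$ is a $\bbK$-form and an $\fr$-module. It has a $\bbK$-subspace $\cD\supset\Pi$ such that $D\cD=\cD$, $\La\cD\subset\cD$, and every element of $\cD$ has a cut in $\cD$.
\end{claim}
\begin{proof}
For large $n$, the operator $\mu_n$ makes a given element of $\bbR\tY$ bounded. It preserves the order of growth at $\pm\infty$ of an element of $\bbR\Pi$. So $\bbR\tY\cap\bbR\Pi$ is spanned by $1$ and $\chi$, which lie in $\tY\cap\Pi$. Hence $\tY+\Pi$ is a $\bbK$-form.

Let $\cC=\{\phi\in\tY\mid D\phi\in\tY\}$. This $\fr$-module contains $1$ and $\chi$. It is stable under $D$, because $D^2=-c^2\ka$. Given $\phi\in\cC$, choose \eqref{decomp} so that $\phi_j$ and $D\phi_j$ lie in $\cY^{(r_0+1)}$. By \eqref{jet} and (F1), $\phi_j(0)\in\bbK$. Therefore both $\chi\phi_j$ and
$$
D(\chi\phi_j)=\chi\,D\phi_j+\phi_j(0)\,c\delta
$$
lie in $\tY$. So $\sum_j\ka^j(\chi\phi_j)$ is a cut of $\phi$ in $\cC$.

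The space $\cC'=\cC+\Pi$ is also stable under $D$ and admits cuts. For $p\in\Pi$, we have $\ka^jp\in\cC$ when $j$ is large, and $\fr=\bbQ[\ka]+\ka^j\fr$ by \eqref{rings}. Thus $\fr\Pi\subset\cC'$, so $\cC'$ and $\tY+\Pi$ are $\fr$-modules.

Set $\cD=\bigcap_jD^j\cC'$. It contains $\Pi$ and is stable under $D$ and $\La$. Let $\phi\in\cD$, and write $\phi=D^j\psi_j$ with $\psi_j\in\cC'$.

The difference $\psi_1-D^{j-1}\psi_j$ is a constant in $\cC'$, so it lies in $\bbK\subset\cD$. Hence $\psi_1\in D^{j-1}\cC'$ for all $j$. This proves $D\cD=\cD$.

Take cuts $\phi^+$ and $\psi_j^+$ in $\cC'$. The element $\phi^+-D^j\psi_j^+$ of $\cC'$ is supported at $0$. By (F1), it is a $\bbK$-combination of the $D^m\chi$, so it lies in $\cD$. Hence $\phi^+\in D^j\cC'$ for all $j$.
\end{proof}

\subsection{Construction of $\cO_\bbL$}

Let $\cP_n$ be the space of functions on the line $\tau=1$ whose restrictions to $I_0$ and $I_+$ lie in $\cO_n^{I_0}$ and $\cO_n^{I_+}$. They are locally integrable and have polynomial growth. Let $\tP$ be the real span of all their derivatives, for all $n$, in the sense of distributions.

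Each $F\in\tO$ has a boundary value $F^b$ on this line, and $\Re F^b,\Im F^b\in\tP$. Suppose that $F\in\tO^{I_-}$, and let $\hat F$ be the Fourier transform of its restriction to $\tau=0$. By the Cauchy--Riemann equations, the transforms of $\Re F^b$ and $\Im F^b$ are $\cosh\xi\cdot\hat F$ and $-i\sinh\xi\cdot\hat F$. Thus
\begin{equation}\label{Hilbert}
\pa_s\Re F^b=-\La\,\Im F^b,\qquad F\in\tO^{I_-}.
\end{equation}
By Lemma \ref{lem:RH} and \eqref{Hilbert}, the map $F\mapsto\Im F^b$ is a bijection $\tO^{I_-}/\bbR\to\tP$, and $\tP$ is stable under $\La$. It also contains all real primitives and all real cuts of its elements.

\begin{claim}\label{cl:P}
The space $\cP_\bbK=\tP\cap\cD$ is a $\bbK$-form of $\tP$.
\end{claim}
\begin{proof}
We must show that it spans $\tP$. By Claim \ref{cl:D}, $\bbR\cP_\bbK$ contains $\cP_0=\bbR1+\bbR\chi$ and is closed under $\pa_s$, $\La$, primitives and cuts. Suppose that it contains $\cP_n$. By \eqref{Hilbert}, it contains $\Re F^b$, and so also $\chi\Re F^b$, for all $F\in\cO^{I_-}_{n+1}$. These functions span $\cP_{n+1}$ modulo $\cP_n$. The claim follows by induction.
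\end{proof}

For $I=I_0$ or $I_+$, restriction to $I$ maps $\tP$ onto $\tO^I$. Its kernel is spanned by the $D^j\chi$, $j\ge1$, together with the elements $\phi^+$ (for $I_0$) or $\phi-\phi^+$ (for $I_+$), where $\phi,\phi^+\in\cP_\bbK$. By (F3), the image $\cV_I$ of $\cP_\bbK$ is a $\bbK$-form of $\tO^I$. For the third arc, put
$$
\cV_{I_-}=\{F\in\tO^{I_-}\mid\Re F^b\in\cP_\bbK,\ \Im F^b\in c\,\cP_\bbK\}.
$$
This space spans $\tO^{I_-}$. Indeed, it contains $1$. If $\Im F^b=c\phi$ with $\phi\in\cP_\bbK$, then $D\Re F^b=-c^2\La\phi\in D\cP_\bbK$, so $F$ belongs to $\cV_{I_-}$ after adding a real constant.

Define $\cO_\bbL=\bbL\cV_{I_-}$. For $I=I_0$ or $I_+$, we have $\cV_{I_-}\subset\cV_I+ic\,\cV_I$. So $\cO_\bbL$ is contained in the $\bbL$-form $\bbL\cV_I$, and it spans $\tO$. By (F1),
$$
\cO_\bbL=\bbL\cV_{I_-}=\bbL\cV_{I_0}=\bbL\cV_{I_+}.
$$
It follows that $\cO_\bbL$ is an $\bbL$-form which is stable under all three reflections. Hence it is stable under $M_j$ and under $cN_j=\frac c{2i}\log M_j$. Finally, $\cV_{I_0}$ is stable under $c\pa$ and contains the powers of $\ell_0/c$. This proves (a).

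\subsection{The functions $L_w$}

For $A\in\cO$, let $A^\sharp\in\cO^{I_0}$ be the function which equals $\Im A$ on $I_0$. For a power series $b$ in $z$, define $b^\sharp$ in the same way, by taking imaginary parts of the coefficients.

\begin{claim}\label{cl:sharp}
If $A\in\cO$ and $\Re A\in\cH$, then $\pa A^\sharp\in\cO_\bbL$.
\end{claim}
\begin{proof}
For $f=\Re A$, we have $\nu_f=\pa_s\Im A^b\in\tP$. By Proposition \ref{prop:strip}(4), $\mu_2\nu_f\in\cY$. The injective operator $\mu_2$ maps $\cP_\bbK$ into the $\bbK$-form $\tY+\Pi$. So $\nu_f\in\cP_\bbK$ by (F2). Restrict to $I_0$.
\end{proof}

To produce such functions $A$, put $h_0=\tau-1=-\Im\ell_0$, $h_1=\theta=\Im\ell_1$, and
$$
R_0=2P_\tau-h_0,\qquad R_1=2P_\theta-h_1 .
$$
By \eqref{Neumann}, both operators preserve $\cH$. Each $h_j$ vanishes on $I_0$ and is constant on the other two arcs.

Let $f=\Re A\in\cH$ with $A\in\cO$. By Lemma \ref{lem:RH}, there is $A_j^*\in\cO^{I_0}$ with $\Im A_j^*=h_j\Im A$ on all three arcs. We claim that $R_jf=\Re A_j$, where
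\begin{equation}\label{Aj}
A_j=(-1)^j\,i\int A\,d\ell_j\ -\ A_j^*\ +\ (\text{a real combination of }1,\ell_0,\ell_1).
\end{equation}
Indeed, \eqref{Neumann} gives $\pa_\tau R_jf=f\,\pa_\tau h_j-h_j\,\pa_\tau f$ on the arcs. By the Cauchy--Riemann equations, the real part of the first two terms of \eqref{Aj} has the same normal derivative. The difference extends by even reflection to a harmonic function on $\bbC\setminus\{0,1\}$ which grows at most like a power of the logarithm. So it is a combination of $1$, $\log|z|$ and $\log|1-z|$.

We write $A\equiv\ell_0^pb$ if $b(0)=0$ and the expansion \eqref{local} of $A-\ell_0^pb$, after its polynomial part is removed, has degree less than $p$ in $\ell_0$.

\begin{claim}\label{cl:lead}
Let $w$ be a word of length $p$ which starts with $1$. There is $A\in\cO$ with $\Re A\in\cH$ and $A\equiv\ell_0^{p-1}b$, where $b^\sharp=qL_w$ for some $q\in\bbQ\setminus\{0\}$.
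\end{claim}
\begin{proof}
For $w=1$, take $A=-i\ell_1$, whose real part is $\theta$. Given $A$ for the word $w$, we show that $R_jR_0\Re A$ serves for the word $wj$.

Put $B=A_0$. The coefficients in the expansion \eqref{local} of $A_0^*$ are real power series. On $I_-$, we have $\ell_0=s+i$ and $\Im A_0^*=-\Im A$. Since $\Im(s+i)^m=ms^{m-1}+\dots$, comparison of the highest powers of $s$ gives $A_0^*\equiv-\frac qp\ell_0^pL_w$. The other terms of \eqref{Aj} have degree less than $p$, apart from their polynomial parts. Hence
$$
B\equiv\frac qp\,\ell_0^{\,p}L_w .
$$
Now apply \eqref{Aj} to $B$. The series $L_w$ is real. So, apart from its polynomial part, $\Im B$ has degree less than $p$ in $s$ on $I_-$. Therefore $B_j^*$ has degree at most $p$ apart from its polynomial part, and its coefficients are real series.

Since $\Re B$ is bounded, the polynomial part of $B$ is $ia\ell_0+\mathrm{const}$ with $a$ real. Its contribution to $i\int B\,d\ell_j$ is a polynomial if $j=0$. If $j=1$, it is $-a\ell_0\ell_1$ plus a term of degree $0$. In either case, it adds only a real series to the coefficient of $\ell_0^p$. The remaining part of the integral has leading term $i\frac qp\ell_0^pL_{wj}$. Thus $B_j\equiv\ell_0^p\,b_1$ with $b_1^\sharp=(-1)^j\frac qpL_{wj}$.
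\end{proof}

Take $A$ as in Claim \ref{cl:lead}. By Claim \ref{cl:sharp} and (a), the space $\cO_\bbL$ contains
$$
(c\pa')(cN_0)^{p-1}\pa A^\sharp=(p-1)!\,q\,c^p\,\pa^2L_w .
$$
Apply this to the word $w00$. Since $\pa^2L_{w00}=L_w$ and $c^2\in\bbK$, we obtain (b). Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}, is proved. \qed

\appendix

\section{The action of $P_\tau$ on harmonic functions}
\label{app}

Here we prove Proposition \ref{prop:strip}. Put $Q=P_\tau$. The Dirichlet Green operator $G$ of the strip has kernel $\frac1{2\pi}\log|(z-y)/(z-\bar y)|$ with respect to $ds\,d\tau$. The function $|z-y|$ depends on $\tau(z)$ and $\tau(y)$ only through their difference, and $|z-\bar y|$ only through their sum. Comparing with \eqref{P}, we find $Q=\pa_\tau G$. In particular, $P_\tau1=\tau-\frac12$, and the translation $z\mapsto z-1$ gives $P_\theta1=\theta-\frac12$.

From $\Delta(\tau GF)=\tau F+2QF$ we get the first of the identities
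\begin{equation}\label{G}
\tau G=G\tau+2GQ,\qquad G=Q\tau-\tau Q+2Q^2,
\end{equation}
and the second follows by applying $\pa_\tau$. So $\cA$ is stable under $G$, and under
$$
S=R_0=2Q-\tau+1,\qquad H=QG-GQ .
$$
The function $HF$ is harmonic for every bounded $F$. Thus $H\cA\subset\cH$.

All these operators commute with translations in $s$ and are weak-$*$ continuous on $L^\infty$. They therefore extend to $\bbR[\ka]L^\infty$ and commute with $\ka$. Identities between them on bounded harmonic functions can be checked on the modes $e^{i\xi s}E$ and $e^{i\xi s}C$. We fix $\xi$ and omit the exponential.

By \eqref{Bessel},
\begin{equation}\label{GE}
GC=\frac{(\tau-1)E}2,\quad GE_n=\frac{E_{n+1}-\mu_{n+1}E}{2n+2},\quad
G(\tau E_n)=\frac{\tau E_{n+1}-\mu_{n+1}E}{2n+4}.
\end{equation}
Put $\la(F)=-(GF)'(0)$. Then
\begin{equation}\label{lambda}
\la(C)=\frac12,\quad \la(E_n)=\frac{\mu_{n+1}}{2n+2},\quad \la(\tau E_n)=\frac{\mu_{n+1}}{2n+4},\quad \la(\tau C)=\frac{1-\mu_1}4 .
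\end{equation}
By \eqref{Bessel} and \eqref{Lambert}, we also have $\la(\tau^2E_n)\in\bbQ\mu_{n+1}+\bbQ\mu_{n+2}$.

The first identity in \eqref{G} gives $\la(QF)=-\frac12\la(\tau F)$. Computing the value and the derivative of $HF$ at $\tau=0$, we obtain
\begin{equation}\label{H}
HF=-\tfrac12\la(\tau F)\,E-\la(GF)\,C .
\end{equation}
Consequently,
\begin{equation}\label{matrices}
\begin{aligned}
SE&=E-\mu_1C,&\qquad 8HE&=-\mu_1E+(2\mu_1^2-\mu_2)C,\\
SC&=E,&8HC&=(\mu_1-1)E+\mu_1C .
\end{aligned}
\end{equation}
For any operator with $TE=T_{11}E+T_{21}C$ and $TC=T_{12}E+T_{22}C$, multiplication of matrices shows that
\begin{equation}\label{CH}
ST+TS-T-(T_{11}+T_{22})S=T_{21}-\mu_1T_{12}-T_{22}.
\end{equation}

\medskip\noindent\emph{Statement 1.} On harmonic functions, $S-S^2=\mu_1$. Suppose that $\cH$ is stable under $\fm_{j+1}=\bbQ[\mu_1,\dots,\mu_{j+1}]$, where $j\ge0$, and let $T=HG^j$. By \eqref{GE}, $G^jE$ is a combination of the $E_n$ with $n\le j$, and the coefficient of $E_j$ is a nonzero rational number. For $j\ge1$, $G^jC$ is a combination of the $E_n$ and $\tau E_n$ with $n\le j-1$. In both cases the coefficients lie in $\bbQ[\mu_1,\dots,\mu_j]$.

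Now \eqref{lambda} and \eqref{H} show that $T_{11},T_{12},T_{22}\in\fm_{j+1}$. They also show that $T_{21}=-\la(G^{j+1}E)$ is a nonzero rational multiple of $\mu_{j+2}$ plus an element of $\fm_{j+1}$. By \eqref{CH}, $\cH$ is stable under $\mu_{j+2}$.

\medskip\noindent\emph{Statement 2.} Let $f\in\bbK[\ka]\cA$ be bounded and harmonic. By Statement 1, the set $\{m\in\fr\mid mf\in\bbK[\ka]\cH\}$ is an ideal. The functions $Hf$, $SHf$, $HSf$ and $H^2f$ lie in $\bbK[\ka]\cH$. By \eqref{matrices}, on harmonic functions we have
$$
8(SH+HS-H)=\mu_1^2-\mu_2,\qquad 64H^2=\mu_1^3+(\mu_1-1)(\mu_1^2-\mu_2).
$$
So $\mu_1$ and $\mu_2$ are nilpotent modulo this ideal. Since $1=3\mu_1+\ka\mu_2$, it is the unit ideal.

\medskip\noindent\emph{Statement 3.} By \eqref{matrices}, $\mu_1C=(1-S)E$ and $\mu_2C=\big(2\mu_1(1-S)-\mu_1-8H\big)E$. Since $E'=C=3\mu_1C+\ka\mu_2C$, we get
$$
\pa_\tau U\phi=3(1-S)\,U\phi+\big(2\mu_1(1-S)-\mu_1-8H\big)\,U(\ka\phi)\in\cH .
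$$

\medskip\noindent\emph{Statement 4.} Put $Z=1-2\mu_1-(1-\mu_1)S-8H$. By \eqref{matrices} and \eqref{Lambert}, $ZE=\mu_2\La C$ and $ZC=\mu_2\ka C$. Hence $SZf=\mu_2\,f'(1)\,E/E(1)$ for both modes $f=E$ and $f=C$. In other words, $U(\mu_2\nu_f)=SZf$, and this belongs to $\cH$ whenever $f$ does. \qed

\begin{thebibliography}{99}
\bibitem{Baba} K. Baba, Kontsevich graphs associated with specific multiple zeta values, arXiv:2606.25457.
\bibitem{BPP} P. Banks, E. Panzer and B. Pym, Multiple zeta values in deformation quantization, Invent. Math. 222 (2020), 79--159; arXiv:1812.11649.
\bibitem{Brown} F. Brown, Mixed Tate motives over $\mathbb Z$, Ann. of Math. 175 (2012), 949--976.
\bibitem{BK} R. Buring and A. V. Kiselev, Kontsevich's star-product up to order 7 for affine Poisson brackets: where are the Riemann zeta values?, arXiv:2209.14438.
\bibitem{Chen} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831--879.
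\bibitem{Dol} V. Dolgushev, A formality quasi-isomorphism for Hochschild cochains over rationals can be constructed recursively, arXiv preprint (2013).
\bibitem{Dr} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\bbQ}/\bbQ)$, Leningrad Math. J. 2 (1991), 829--860.
\bibitem{FW} G. Felder and T. Willwacher, On the (ir)rationality of Kontsevich weights, arXiv:0808.2762.
\bibitem{MF} M. Felder, On the irrationality of certain coefficients of the Alekseev--Torossian associator, J. Lie Theory 27 (2017), 501--528.
\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003), 157--216.
\bibitem{K-mot} M. Kontsevich, Operads and motives in deformation quantization, Lett. Math. Phys. 48 (1999), 35--72.
\bibitem{Rit} K. Ritland, Deformation quantization generates all multiple zeta values, arXiv preprint (2024).
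\end{thebibliography}

\end{document}
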